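\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\small

\title{\bf Economic cap coverings and random polytopes\\ for arbitrary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Let $\mu$ be any probability measure on $\R^n$ that vanishes on hyperplanes, and let $P_N$ be the convex hull of $N$ independent points with law $\mu$. We determine the expected number of facets of $P_N$, for every $\mu$ and every $N$, up to constants depending only on $n$. It is comparable to $\sum e^{-N\mu(H)}$, where $H$ runs over any maximal family of half-spaces that is $\delta_n/N$-separated in $L_1(\mu)$. We also prove an economic cap-covering theorem for every such $\mu$. If $w_j(t)$ is the probability that $j$ independent points lie in a common half-space of measure at most $t$, and $m=\lfloor n/2\rfloor$, then there are $O_{n,\varepsilon}(t^{-m}w_m((1+\varepsilon)t))$ sets of measure at most $(1+\varepsilon)t$ such that each half-space of measure at most $t$ lies in one of them. The index $m$ cannot be lowered. Finally, we show that $\E f_k(P_N)$ has order $N^{k+1}w_{k+1}(1/N)$ for all $N$ if and only if $w_{k+1}$ is doubling, and that for every $\mu$ it has this order outside a set of integers of small logarithmic density. The last result answers a question of B\'ar\'any, Fradelizi, Goaoc, Hubard and Rote.
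\end{abstract}

\section{Introduction}\label{sec:introduction}

The purpose of this paper is to develop economic cap coverings, and their application to random polytopes, for measures on which no concavity or regularity is imposed. We first recall what is known for convex bodies and for log-concave measures. The notation $A\approx_n B$ means that $A/B$ lies between two positive constants that depend only on $n$.

For a Borel probability measure $\mu$ on $\R^n$, the wet part $W(t)$ is the union of all closed half-spaces of measure at most $t$, and $w(t)=\mu(W(t))$. We denote by $P_N$ the convex hull of $N$ independent points with law $\mu$, and by $f_k(P_N)$ the number of its $k$-dimensional faces. Building on ideas of Macbeath~\cite{Macbeath} and of Ewald, Larman and Rogers~\cite{ELR}, B\'ar\'any and Larman~\cite{BL} proved the following theorem.

\begin{theorem}\label{th:BL}
Let $\mu$ be the uniform probability measure on a convex body $K\subset\R^n$, and let $0<t<t_n$. Then $K\cap W(t)$ can be covered by caps of measure at most $C_nt$ which contain pairwise disjoint subsets of $W(t)$ of measure at least $c_nt$. In particular, $O_n(w(t)/t)$ caps suffice.
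\end{theorem}

The best known consequence of Theorem~\ref{th:BL} is that a single deterministic function governs the size of a random polytope in every convex body: for large $N$,
\begin{equation}\label{eq:classical}
\E\bigl(1-\mu(P_N)\bigr)\approx_n w(1/N),\qquad \E f_k(P_N)\approx_n Nw(1/N)\quad(0\ls k\ls n-1).
\end{equation}
The first estimate is from~\cite{BL} and the second is due to B\'ar\'any~\cite{Barany}. Pafis~\cite{Pafis-covering} recently obtained economic coverings for all log-concave measures. He showed in particular that there are $O_n(w(t)/t)$ sets of measure $O_n(t)$ such that each half-space of measure at most $t$ lies in one of them \cite[Theorem~1.4]{Pafis-covering}. Together with a doubling inequality of Giannopoulos and Pafis~\cite{GP}, this yields \eqref{eq:classical} in the log-concave case~\cite{Pafis-random}.

General measures were considered by B\'ar\'any, Fradelizi, Goaoc, Hubard and Rote~\cite{BFGHR}, who found two obstructions to \eqref{eq:classical}. The first is that $w$ may have large jumps, so that the upper bound for the missing measure fails for infinitely many $N$, even in the plane. They asked whether that bound still holds for a set of $N$ of positive density, and noted that it was not known to hold for infinitely many $N$. The second obstruction is that for $n\gr4$ the function $w$ does not determine the order of the numbers of faces of positive dimension. Pafis~\cite{Pafis-random} proved that, for non-atomic $\mu$, the estimates for the missing measure and for $f_0$ are equivalent to the doubling property of $w$. For higher faces he obtained, under that property, bounds of orders $Nw(1/N)$ and $(Nw(1/N))^{\min\{k+1,\lfloor n/2\rfloor\}}$, which may differ by a power of $N$.

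\medskip

\noindent\textbf{Main results.} We deal with both obstructions. Throughout the paper $n\gr2$,
$$m=\lfloor n/2\rfloor,$$
and $\mu$ is a Borel probability measure on $\R^n$ that is \emph{hyperplane-null}: every affine hyperplane has measure zero. This says only that random points are almost surely in general position. The measure may be singular and may have arbitrary tails.

We define the \emph{$j$-fold wet part} of $\mu$ and its measure by
$$W_j(t)=\bigcup_{\mu(H)\ls t}H^j\subseteq(\R^n)^j,\qquad w_j(t)=\mu^j(W_j(t)).$$
Here $H$ runs over closed half-spaces, $H^j$ is the Cartesian power and $\mu^j$ is the product measure. Thus $w_1=w$. Our first result says that every measure has an economic covering, provided that economy is measured in the $m$-th power of the space.

\begin{theorem}\label{th:covering}
For $0<t\ls1/2$ and $0<\varepsilon\ls1$ there are Borel sets $A_1,\ldots,A_J$ with
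$$\mu(A_i)\ls(1+\varepsilon)t,\qquad J\ls C_{n,\varepsilon}\,\frac{w_m((1+\varepsilon)t)}{t^m},$$
such that each half-space of measure at most $t$ lies in some $A_i$. Conversely, any family of Borel sets of measure at most $Lt$ with this containment property has at least $w_m(t)/(Lt)^m$ members.
\end{theorem}

We prove Theorem~\ref{th:covering} in Section~\ref{sec:covering}, where we also check that $m$ cannot be replaced by a smaller index. The worst-case bound $O_n(t^{-m})$ is that of Matou\v{s}ek's shallow cutting lemma~\cite{Matousek}; for related worst-case results on containers and combinatorial Macbeath regions see \cite{BKMS,DGJM,DGM}. Theorem~\ref{th:covering} adapts to the given measure, and its bound involves no half-space of measure larger than $(1+\varepsilon)t$.

The second theorem is the central result of the paper. A family of half-spaces is \emph{$s$-separated} if $\mu(H\triangle H')>s$ for any two of its members. A \emph{bracket cover of width $s$} is a finite family of pairs of Borel sets $B_i\subseteq A_i$ with $\mu(A_i\setminus B_i)\ls s$, such that every half-space $H$ satisfies $B_i\subseteq H\subseteq A_i$ for some $i$.

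\begin{theorem}\label{th:facets}
Set $\delta_n=2^{-n(n+5)}$. Let $N\gr n+1$, and let $\mathcal P$ be any $\delta_n/N$-separated family of half-spaces that is maximal under inclusion. Then, for $m-1\ls k\ls n-1$,
\begin{equation}\label{eq:main}
\E f_k(P_N)\approx_n\sum_{H\in\mathcal P}e^{-N\mu(H)}\approx_n\inf\sum_ie^{-N\mu(B_i)},
\end{equation}
where the infimum is over all bracket covers of width $\delta_n/N$.
\end{theorem}

The proof occupies Section~\ref{sec:facets}. There is no doubling hypothesis, no logarithmic loss and no change of the constant in the exponent, so \eqref{eq:main} also holds across the jumps in the examples of~\cite{BFGHR}. It gives the order of the expected total number of faces for every distribution. When $n\ls3$ it covers all face numbers, and hence also the missing measure, by Efron's identity~\cite{Efron}. The second comparison in \eqref{eq:main} expresses the same economy as Theorem~\ref{th:BL}: a covering can be found that costs no more than a packing.

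Upper bounds for packings and brackets in terms of random samples are familiar from Haussler's lemma, its shallow versions, and the theory of cuttings \cite{Haussler,DEG,Mustafa,CF}. The main point of Theorem~\ref{th:facets} is the opposite inequality. It cannot follow from a bound on the VC dimension alone: the sets with at most $n$ elements have many traces on a sample, although all their mutual distances are zero.

For faces of every dimension, the higher wet parts take over the role of $w$.

\begin{theorem}\label{th:faces}
For $0\ls k\ls n-1$ and $N\gr n+1$,
\begin{equation}\label{eq:faces}
c_n\max_{l\in\mathbb N}\,l^{-k}e^{-l}w_{k+1}(l/N)\ls\frac{\E f_k(P_N)}{N^{k+1}}\ls C_n\sum_{l=1}^\infty l^{n-k}e^{-l}w_{k+1}(l/N).
\end{equation}
Consequently, $\E f_k(P_N)$ is comparable to $N^{k+1}w_{k+1}(1/N)$, with constants independent of $N$, if and only if $w_{k+1}(2t)\ls Dw_{k+1}(t)$ for some $D$ and all $t>0$.
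\end{theorem}

For $k=0$ the equivalence is the theorem of Pafis mentioned above. Without doubling, the same estimate remains true for most sample sizes.

\begin{theorem}\label{th:most}
For every $\mu$ and $0<\varepsilon<1$ there is a set $Z\subseteq\mathbb N$ with $\sum_{N\in Z,\,N\ls T}1/N\ls\varepsilon\log T$ for all $T\gr2$, such that for all $N\gr n+1$ outside $Z$,
$$\E\bigl(1-\mu(P_N)\bigr)\approx_{n,\varepsilon}w(1/N),\qquad \E f_k(P_N)\approx_{n,\varepsilon}N^{k+1}w_{k+1}(1/N)\quad(0\ls k\ls n-1).$$
\end{theorem}

This answers the question of~\cite{BFGHR}. The bound $\E(1-\mu(P_N))\ls Cw(1/N)$ holds on a set of lower logarithmic density at least $1-\varepsilon$, although the lower natural density of that set can be zero (Remark~\ref{rem:density}). One case is not settled up to constants: when $k<m-1$ and $N\in Z$, we determine $\E f_k(P_N)$ only up to a power of $\log N$ (Corollary~\ref{cor:polylog}).

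\smallskip

Section~\ref{sec:notation} describes the space of half-spaces and collects auxiliary facts. Sections~\ref{sec:covering} and~\ref{sec:facets} treat coverings and packings, respectively, and Section~\ref{sec:faces} contains the proofs of Theorems~\ref{th:faces} and~\ref{th:most}. These three sections are independent of each other.

\section{Notation and the space of half-spaces}\label{sec:notation}

Constants such as $c_n$ and $C_{n,\varepsilon}$ are positive, depend only on their subscripts, and need not be the same at each occurrence. A set of points is in general position if any $n+1$ or fewer of them are affinely independent.

We identify $\xi\in\R^{n+1}$ with the affine function $\xi(x)=\langle\xi,(x,1)\rangle$, and for $\xi\ne0$ we put $H_\xi=\{x:\xi(x)\gr0\}$. It is convenient to count $\varnothing$ and $\R^n$ as half-spaces. Then half-spaces correspond to points of the unit sphere $S^n$, and we use the two descriptions interchangeably. Since $\mu$ is hyperplane-null,
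$$\rho(\xi,\eta)=\mu(H_\xi\triangle H_\eta)$$
is a continuous pseudometric on $S^n$. In particular, separated families are finite. If $\xi\ne0$ is a non-negative combination of $\xi_0,\ldots,\xi_r$, then
\begin{equation}\label{eq:cone}
\bigcap_iH_{\xi_i}\subseteq H_\xi\subseteq\bigcup_iH_{\xi_i}.
\end{equation}

By compactness of $S^n$, the set $W_j(t)$ is closed and equals $\{q_j\ls t\}$, where
$$q_j(x_1,\ldots,x_j)=\min\{\mu(H):x_1,\ldots,x_j\in H\}.$$
For $0<t\ls1$, a half-space of measure at most $t$ lies in one of measure exactly $t$. Fubini's theorem therefore gives $w_{j+1}(t)\gr tw_j(t)$, with the convention $w_0=1$. Hence
\begin{equation}\label{eq:monotone}
1\ls\frac{w_1(t)}{t}\ls\frac{w_2(t)}{t^2}\ls\cdots,\qquad 0<t\ls1.
\end{equation}

An \emph{incidence} is a pair $(x,\xi)$, where $x=(x_1,\ldots,x_n)$ is affinely independent, $\xi\in S^n$, and $\xi(x_i)=0$ for all $i$. Each such $x$ belongs to exactly two incidences. We define a measure $\Gamma$ of total mass $2$ on the set of incidences by
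$$\int g\,d\Gamma=\int\sum_{\xi}g(x,\xi)\,d\mu^n(x).$$
Counting the facets of $P_N$ by their outer half-spaces, we get
\begin{equation}\label{eq:facet-formula}
\E f_{n-1}(P_N)=\binom Nn\int(1-\mu(H_\xi))^{N-n}\,d\Gamma,\qquad N\gr n+1.
\end{equation}

Let $\gamma$ be a great circle of $S^n$. For $\mu$-almost every $x$, exactly one antipodal pair of points of $\gamma$ vanishes at $x$. For a Borel set $I\subseteq\gamma$ put
$$\tau_\gamma(I)=\int\#\{\xi\in I:\xi(x)=0\}\,d\mu(x).$$

\begin{lemma}\label{lem:circle}
The measure $\tau_\gamma$ has no atoms and gives mass $1$ to every semicircle. Let $I\subseteq\gamma$ be a closed arc, shorter than a semicircle, with endpoints $\xi$ and $\eta$. For every $x\in H_\xi\triangle H_\eta$ some point of $I$ vanishes at $x$, and the converse holds for almost every $x$. In particular, $\tau_\gamma(I)=\rho(\xi,\eta)$.
\end{lemma}

\begin{proof}
We have $\tau_\gamma(\{\xi\})=\mu(\{x:\xi(x)=0\})=0$, and $\tau_\gamma$ is symmetric with total mass $2$. The points of $I$ are the normalized convex combinations of $\xi$ and $\eta$. One of them vanishes at $x$ exactly when $\xi(x)\eta(x)\ls0$.
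\end{proof}

Let $\mathcal R$ be the family of Boolean combinations of at most $2n+2$ half-spaces. Its VC dimension $v$ is finite and depends only on $n$. The events involving $\mathcal R$ that appear below are projections of Borel sets, and hence universally measurable.

\begin{lemma}\label{lem:net}
Let $0<s\ls a$, and let $A$ be a Borel set with $\mu(A)\ls a$. The probability that $r$ independent points with law $\mu$ miss some $D\in\mathcal R$ with $D\subseteq A$ and $\mu(D)\gr s$ is at most $C_n(a/s)^ve^{-rs/8}$.
\end{lemma}

\begin{proof}
We use the $\varepsilon$-net theorem \cite{HW,BEHW} in the following form. For any probability measure, the probability that $K\gr8/\theta$ independent points miss some member of $\mathcal R$ of measure at least $\theta$ is at most $2(2K+1)^v2^{-\theta K/2}$. After replacing the first factor $2$ by $16$, this holds for all $K\gr0$, and the bound is at most $C_n\theta^{-v}2^{-\theta K/4}$.

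We may assume that $\mu(A)\gr s$. Apply the theorem to $\mu(\cdot\mid A)$ with $\theta=s/\mu(A)$, conditionally on the number $K$ of points that fall in $A$. Since $1-2^{-\theta/4}\gr\theta/8$, we have $\E2^{-\theta K/4}\ls e^{-rs/8}$.
\end{proof}

For $\sigma=(\xi_0,\ldots,\xi_n)$ we write
$$B_\sigma=\bigcap_iH_{\xi_i},\qquad A_\sigma=\bigcup_iH_{\xi_i},\qquad D_\sigma=\{x:\min_i\xi_i(x)<0<\max_i\xi_i(x)\}.$$
Then $D_\sigma\in\mathcal R$, and $D_\sigma$ differs from $A_\sigma\setminus B_\sigma$ by a null set. The next crude bound is well known (compare~\cite{BKMS,DGM}).

\begin{lemma}\label{lem:crude}
For $0<\theta\ls1$, every hyperplane-null probability measure has a bracket cover of width $\theta$ with at most $C_n\theta^{-p}$ members, where $p=2n(n+1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:net} there is a set $R$ in general position, with $n+1\ls|R|\ls C_n\theta^{-2}$, that meets every member of $\mathcal R$ of measure at least $\theta$. The hyperplanes $\{\xi:\xi(x)=0\}$, $x\in R$, divide $\R^{n+1}$ into pointed cones with at most $2|R|^n$ extreme rays in all. By Carath\'eodory's theorem, every $\xi$ is a non-negative combination of an $(n+1)$-tuple $\sigma$ of extreme rays of one cone. For such $\sigma$ we have $D_\sigma\cap R=\varnothing$, so $D_\sigma$ has measure less than $\theta$. By \eqref{eq:cone}, the pairs $(B_\sigma,A_\sigma)$ form the required cover.
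\end{proof}

The last lemma is the argument in Seidel's proof of the asymptotic upper bound theorem~\cite{Seidel}.

\begin{lemma}\label{lem:seidel}
Let $P$ be a simplicial $n$-polytope. To each facet of $P$ one can assign one of its faces, possibly empty, with at most $m$ vertices, so that no face is used more than twice. Moreover, $f_i(P)\ls C_nf_k(P)$ for $0\ls i\ls k\ls n-1$, and $f_k(P)\approx_nf_{n-1}(P)$ for $m-1\ls k\ls n-1$.
\end{lemma}

\begin{proof}
Consider a generic linear function on a simple polytope dual to $P$. At each vertex, the ascending edges span a face on which the vertex is the minimum, and the descending edges span a face on which it is the maximum. One of these two faces has codimension at most $m$, and every face has one minimum and one maximum. Dualizing gives the assignment. The inequality $f_i\ls C_nf_k$ holds because each $i$-face lies in a $k$-face, which is a simplex. The assignment gives $f_{n-1}\ls2(1+f_0+\cdots+f_{m-1})$, and the last assertion follows.
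\end{proof}

\section{Economic coverings}\label{sec:covering}

We shall deduce Theorem~\ref{th:covering} from a version in which the covering sets have a simple shape.

\begin{theorem}\label{th:unions}
Let $0<t\ls1/8$, $0<\varepsilon\ls1$ and $t'=(1+\varepsilon)t$. There are at most $C_{n,\varepsilon}t^{-m}w_m(t')$ sets, each a union of $n$ half-spaces of measure at most $t'$, such that every half-space of measure at most $t$ lies in one of them.
\end{theorem}

These sets will be indexed by incidences. We therefore need a bound for
$$G(t)=\Gamma(\{(x,\xi):\mu(H_\xi)\ls t\}).$$

\begin{proposition}\label{prop:G}
For $0<t\ls1/2$ we have $G(t)\ls C_nt^{n-m}w_m(t)$.
\end{proposition}

\begin{proof}
Let $N=\lceil(n+1)/t\rceil$, and let $F$ be the number of facets of $P_N$ whose outer half-space has measure at most $t$. As in \eqref{eq:facet-formula},
$$\E F\gr\binom Nn(1-t)^NG(t)\gr c_nt^{-n}G(t).$$
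If Lemma~\ref{lem:seidel} assigns to such a facet a face with $j\gr1$ vertices, then these vertices form a point of $W_j(t)$. Hence, by \eqref{eq:monotone},
$$\E F\ls2\sum_{j=0}^m\binom Njw_j(t)\ls C_nt^{-m}w_m(t).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:unions}$]
We move a given half-space along $n$ short arcs, so that after each move its boundary passes through one more point of a random sample. Denser samples are used only where sparser ones fail. This is in the spirit of the exponential decay method of Chazelle and Friedman~\cite{CF}, but here each failure is witnessed inside a set of measure $O_n(t)$ determined by the final position. For this reason the deeper levels of $\mu$ do not enter the estimate.

\smallskip
\emph{The covering sets.} For $1\ls j\ls n-1$, let $o(x_1,\ldots,x_j)$ be the lexicographically first minimizer of $\mu(H_\eta)$ among the $\eta\in S^n$ that vanish at $x_1,\ldots,x_j$. For $j=0$ let $o$ be the empty half-space. If $(x,\xi)$ is an incidence with $\mu(H_\xi)\ls t'$, put
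$$A(x,\xi)=H_\xi\cup\bigcup_{j=1}^{n-1}H_{o(x_1,\ldots,x_j)}.$$
Since $\xi$ competes in each minimization, these $n$ half-spaces have measure at most $t'$.

Set $s=\varepsilon t/n$. For $1\ls j\ls n$ and $i\gr1$, let $R_{j,i}$ be a sample of $r_i=\lceil4^i/s\rceil$ points with law $\mu$, all points being independent. Call an incidence $(x,\xi)$ with $\mu(H_\xi)\ls t'$ \emph{selected} if there are $i_1,\ldots,i_n\gr1$ such that, for every $j$:
\begin{itemize}
\item[(a)] $x_j\in R_{j,i_j}$;
\item[(b)] if $i_j\gr2$, then $R_{j,i_j-1}$ misses some $D\in\mathcal R$ with $D\subseteq A(x,\xi)$ and $\mu(D)\gr2^{1-i_j}s$.
\end{itemize}
Our covering sets are the $A(x,\xi)$ with $(x,\xi)$ selected.

\smallskip
\emph{Their number.} Fix $i_1,\ldots,i_n$ and condition on the samples in (a). The samples in (b) are independent of these and of each other. By Lemma~\ref{lem:net} with $a=nt'$, condition (b) for a given incidence and a given $j$ has probability at most $p_{i_j-1}$, where
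$$p_0=1,\qquad p_i=C_{n,\varepsilon}2^{iv}e^{-2^i/8}\quad(i\gr1).$$
The expected number of selected incidences is therefore at most
$$G(t')\Bigl(\sum_{i\gr1}r_ip_{i-1}\Bigr)^n\ls C_{n,\varepsilon}t^{-n}G(t')\ls C_{n,\varepsilon}t^{-m}w_m(t'),$$
by Proposition~\ref{prop:G}. Lemma~\ref{lem:net} with $A=\R^n$ and the Borel--Cantelli lemma show that, almost surely,
\begin{equation}\label{eq:eventually}
\text{for all $j$ and all large $i$, the set $R_{j,i}$ meets every $D\in\mathcal R$ with }\mu(D)\gr2^{-i}s.
\end{equation}
Fix an outcome in general position for which \eqref{eq:eventually} holds and the number of selected incidences is at most its expectation.

\smallskip
\emph{Containment.} Let $\mu(H_{\xi_0})\ls t$. For $j=1,\ldots,n$ we construct $x_j$ and $\xi_j\in S^n$ so that $\xi_j$ vanishes at $x_1,\ldots,x_j$ and $\mu(H_{\xi_j})\ls t+js$.

Suppose that $\xi_{j-1}$ has been defined, and write $o_{j-1}=o(x_1,\ldots,x_{j-1})$. Both half-spaces have measure at most $t'\ls1/4$, so $\rho(o_{j-1},\xi_{j-1})\ls1/2$ and the two points are not antipodal. The points of $S^n$ vanishing at $x_1,\ldots,x_{j-1}$ form a sphere of dimension at least one. In this sphere choose a great semicircle that starts at $o_{j-1}$ and passes through $\xi_{j-1}$. By Lemma~\ref{lem:circle}, and since $1/2+s<1$, we can mark consecutive points $\eta_0=\xi_{j-1},\eta_1,\eta_2,\ldots$ on it, all before $-o_{j-1}$, such that
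$$D_i=H_{\eta_{i-1}}\triangle H_{\eta_i}\quad\text{has measure }2^{-i}s.$$
Let $i_j$ be the first $i$ for which $R_{j,i}$ meets $D_i$; it exists by \eqref{eq:eventually}. Choose $x_j\in R_{j,i_j}\cap D_{i_j}$, and let $\xi_j$ be a point between $\eta_{i_j-1}$ and $\eta_{i_j}$ that vanishes at $x_j$. Then $\rho(\xi_{j-1},\xi_j)\ls s$, which completes the inductive step.

We have produced an incidence $(x,\xi_n)$ with $\mu(H_{\xi_n})\ls t'$. By \eqref{eq:cone}, every $\eta$ on the arc from $o_{j-1}$ to $\xi_j$ satisfies
$$H_\eta\subseteq H_{o_{j-1}}\cup H_{\xi_j}.$$
This arc contains $\xi_{j-1}$. Descending induction on $j$ shows that all these half-spaces $H_\eta$ lie in $A(x,\xi_n)$, and in particular $H_{\xi_0}\subseteq A(x,\xi_n)$. If $i_j\gr2$, it also follows that the set $D_{i_j-1}$ of the $j$-th step lies in $A(x,\xi_n)$. That set is missed by $R_{j,i_j-1}$. Hence $(x,\xi_n)$ is selected, and the proof is complete.
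\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:covering}$]
For $t\ls1/8$ start with the sets of Theorem~\ref{th:unions}, and for $t>1/8$ start with the single set $\R^n$. In view of \eqref{eq:monotone}, their number is bounded as required. Each such set $A$ has measure at most $8nt$. If $\mu(A)=0$ we keep it. Otherwise apply Lemma~\ref{lem:crude} to $\mu(\cdot\mid A)$ with $\theta=\varepsilon/(8n)$, and retain the brackets $(B',A')$ that enclose a half-space of measure at most $t$. For these,
$$\mu(A\cap A')\ls\mu(B')+\theta\mu(A)\ls(1+\varepsilon)t.$$
Replacing $A$ by the sets $A\cap A'$ preserves the containment property and multiplies the number of sets by at most $C_{n,\varepsilon}$.

Conversely, suppose that $A_1,\ldots,A_J$ have the containment property and measure at most $Lt$. Then $W_j(t)\subseteq\bigcup_iA_i^j$, so
\begin{equation}\label{eq:converse}
w_j(t)\ls J(Lt)^j\qquad\text{for every }j\gr1.
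\end{equation}
The case $j=m$ is the last assertion of the theorem.
\end{proof}

\begin{remark}\rm
The index $m$ is optimal. Let $\mu$ be the image of Lebesgue measure on $[0,1]$ under $u\mapsto(u,u^2,\ldots,u^n)$. For $1\ls j\ls m$, the polynomial $-\prod_{i\ls j}(u-u_i)^2$ defines a half-space of measure zero through any $j$ points of the curve. Thus $w_j\equiv1$ for $j\ls m$. By \eqref{eq:converse} the number of covering sets must have order at least $t^{-m}$, whereas $w_j(2t)/t^j=t^{-j}$.
\end{remark}

\begin{remark}\rm
For $n\ls3$ we have $m=1$, so the classical wet part suffices for every measure. For $n\gr4$, Theorem~\ref{th:covering} and \eqref{eq:converse} show that a bound of order $w(t)/t$ amounts, up to a constant change of level, to the inequality $w_m(t)\ls Ct^{m-1}w(t)$. For log-concave measures, \cite[Theorem~1.4]{Pafis-covering} and \eqref{eq:converse} give $w_j(t)\approx_nt^{j-1}w(t)$ for $1\ls j\ls n$ and small $t$. This explains why the higher wet parts do not appear in \eqref{eq:classical}.
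\end{remark}

\section{Packings, brackets and the number of facets}\label{sec:facets}

We prove a weighted statement of which Theorem~\ref{th:facets} is a special case. Let $0<t\ls1$. A function $\omega:S^n\to(0,\infty)$ is called \emph{$t$-regular} if
$$\omega(\xi)\ls e^{\rho(\xi,\eta)/t}\omega(\eta)\qquad(\xi,\eta\in S^n).$$
We regard $\omega$ also as a function of the half-space, and we set
$$V(\omega)=t^{-n}\int\omega(\xi)\,d\Gamma(x,\xi).$$

\begin{theorem}\label{th:weighted}
Let $\omega$ be $t$-regular.
\begin{itemize}
\item[\rm(i)] If $\mathcal N$ is a finite family of half-spaces such that every half-space is within distance $\delta_nt$ of a member of $\mathcal N$, then $\sum_{H\in\mathcal N}\omega(H)\gr c_nV(\omega)$.
\item[\rm(ii)] There is a bracket cover $(B_i,A_i)$ of width $\delta_nt$, each of whose members encloses a half-space, such that $\sum_i\sup\{\omega(H):B_i\subseteq H\subseteq A_i\}\ls C_nV(\omega)$.
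\end{itemize}
\end{theorem}

The idea behind (i) is as follows. If a hyperplane passes through $n$ sample points, then small perturbations of it cut off all $2^n$ subsets of these points. We show that, for a typical incidence, members of $\mathcal N$ do the same. The traces of $\mathcal N$ on a sample then contain many $n$-dimensional cubes, and this forces $\mathcal N$ to be large.

A family $\mathcal F$ of subsets of a set $E$ \emph{shatters} $S\subseteq E$ if every subset of $S$ has the form $F\cap S$ with $F\in\mathcal F$. It \emph{strongly shatters} $S$ if there is $T\subseteq E\setminus S$ such that $T\cup S'\in\mathcal F$ for all $S'\subseteq S$. We need the reverse Sauer inequality (see Bollob\'as and Radcliffe~\cite{BR}), whose short proof we recall.

\begin{lemma}\label{lem:sauer}
A family $\mathcal F$ of subsets of a finite set strongly shatters at most $|\mathcal F|$ sets.
\end{lemma}

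\begin{proof}
Use induction on $|E|$, the case $E=\varnothing$ being clear. Fix $z\in E$, and let $\mathcal F_0$ and $\mathcal F_1$ be the traces on $E\setminus\{z\}$ of the members that omit and contain $z$, respectively. Let $S$ be strongly shattered by $\mathcal F$. If $z\notin S$, then $S$ is strongly shattered by at least one of $\mathcal F_0,\mathcal F_1$. If $z\in S$, then $S\setminus\{z\}$ is strongly shattered by both. So the number of such $S$ is at most $|\mathcal F_0|+|\mathcal F_1|$.
\end{proof}

\begin{proposition}\label{prop:shatter}
Let $\omega$ and $\mathcal N$ be as in Theorem~$\ref{th:weighted}${\rm(i)}. Let $\mathcal G$ be the set of incidences $(x,\xi)$ for which the members of $\mathcal N$ within distance $t$ of $\xi$ shatter $\{x_1,\ldots,x_n\}$. Then
$$\int_{\mathcal G}\omega\,d\Gamma\gr\frac12\int\omega\,d\Gamma.$$
\end{proposition}

\begin{proof}
Set $K=2^{n+5}$ and $r_j=K^{j-n}t$, so that $r_0=\delta_nt$ and $r_n=t$. Let $\mathcal G_j$ be the set of incidences for which the members of $\mathcal N$ within distance $r_j$ of $\xi$ shatter $\{x_1,\ldots,x_j\}$. These are Borel sets, $\mathcal G_0$ contains every incidence, and $\mathcal G_n=\mathcal G$. It suffices to prove that
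\begin{equation}\label{eq:step}
\int_{\mathcal G_{j-1}\setminus\mathcal G_j}\omega\,d\Gamma\ls\frac{5\cdot2^j}{K}\int\omega\,d\Gamma,\qquad1\ls j\ls n,
\end{equation}
because the coefficients on the right have sum less than $1/2$.

Fix affinely independent points $x_i$, $i\ne j$, and let $\gamma$ be the great circle of all $\xi$ that vanish at them. The remaining integration, over $x_j$ and the two choices of $\xi$, induces the measure $\tau_\gamma$ on $\gamma$. Let $E\subseteq\gamma$ consist of those $\xi$ for which the members of $\mathcal N$ within distance $r_{j-1}$ of $\xi$ shatter $\{x_1,\ldots,x_{j-1}\}$. The set $E$ does not depend on $x_j$. It is closed, since $\mathcal N$ is finite and $\rho$ is continuous.

Divide $\gamma$ into $\lceil4/r_j\rceil$ closed arcs of equal $\tau_\gamma$-measure. Each such arc $I$ satisfies $2r_j/5\ls\tau_\gamma(I)\ls r_j/2$, and is therefore shorter than a semicircle. Suppose that $I$ meets $E$, and let $\xi^-$ and $\xi^+$ be the first and last points of $E\cap I$. For each $S\subseteq\{x_1,\ldots,x_{j-1}\}$ and each sign, choose $H_S^\pm\in\mathcal N$ within distance $r_{j-1}$ of $\xi^\pm$ whose trace on $\{x_1,\ldots,x_{j-1}\}$ is $S$. Put
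$$U=\bigcup_{S,\pm}\bigl(H_S^\pm\triangle H_{\xi^\pm}\bigr),\qquad\text{so that}\qquad\mu(U)\ls2^jr_{j-1}\ls\frac{5\cdot2^{j-1}}{K}\tau_\gamma(I).$$
All these choices are independent of $x_j$.

Now let $(x,\xi)\in\mathcal G_{j-1}$ with $\xi\in I$. Then $\xi$ lies between $\xi^-$ and $\xi^+$ and vanishes at $x_j$. By Lemma~\ref{lem:circle}, apart from a null set, $x_j$ belongs to exactly one of $H_{\xi^-}$ and $H_{\xi^+}$. If also $x_j\notin U$, then for every $S$ the point $x_j$ belongs to exactly one of $H_S^-$ and $H_S^+$. Thus the half-spaces $H_S^\pm$ shatter $\{x_1,\ldots,x_j\}$. They are within distance $r_{j-1}+r_j/2\ls r_j$ of $\xi$, so $(x,\xi)\in\mathcal G_j$.

Consequently, the contribution of $I$ to the left side of \eqref{eq:step} is at most $\mu(U)\sup_I\omega$. Since $\sup_I\omega\ls e^{1/2}\inf_I\omega$, this is at most $5\cdot2^jK^{-1}\int_I\omega\,d\tau_\gamma$. Arcs that miss $E$ contribute nothing. Summing over the arcs and integrating over the points $x_i$, $i\ne j$, we obtain \eqref{eq:step}.
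\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:weighted}${\rm(i)}]
Let $X_1,\ldots,X_M$ be independent with law $\mu$, where $M=n+\lfloor2^{-n-1}/t\rfloor$. For $a>0$, let $\mathcal N_a=\{H\in\mathcal N:\omega(H)>a\}$, and let $\mathcal F_a$ be the family of traces of $\mathcal N_a$ on the sample.

Suppose that $(x,\xi)\in\mathcal G$ and $\omega(\xi)>ea$. Choose $2^n$ members of $\mathcal N$ within distance $t$ of $\xi$ that shatter $\{x_1,\ldots,x_n\}$. By regularity they belong to $\mathcal N_a$. They all coincide with $H_\xi$ outside a set of measure at most $2^nt$. Given $(X_1,\ldots,X_n)=x$, the other $M-n$ points avoid this set with probability at least $1/2$, and in that case $\mathcal F_a$ strongly shatters $\{X_1,\ldots,X_n\}$. Each $x$ belongs to two incidences, so Lemma~\ref{lem:sauer} gives
$$|\mathcal N_a|\gr\E|\mathcal F_a|\gr\frac14\binom Mn\Gamma\bigl(\mathcal G\cap\{\omega>ea\}\bigr).$$
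We integrate over $a>0$ and use Proposition~\ref{prop:shatter} together with $\binom Mn\gr(M/n)^n\gr c_nt^{-n}$.
\end{proof}

For part (ii) we carry a weight through the cutting construction of Chazelle and Friedman~\cite{CF}, using the bottom-vertex triangulation of Clarkson~\cite{Clarkson88}.

\begin{proof}[Proof of Theorem~$\ref{th:weighted}${\rm(ii)}]
Write $x^*=\{\xi\in\R^{n+1}:\xi(x)=0\}$. Fix a set $Y$ of $n+1$ affinely independent points. Then $\Sigma=\{\xi:\sum_{y\in Y}|\xi(y)|=1\}$ is the boundary of a cross-polytope, and in this proof we use $\Sigma$ instead of $S^n$ to parametrize half-spaces. If $R$ is a finite set of further points and $Y\cup R$ is in general position, the hyperplanes $x^*$, $x\in Y\cup R$, divide $\Sigma$ into simple $n$-polytopes, which we call cells. Each vertex lies on exactly $n$ of these hyperplanes.

For a face $F$ of a cell, let $b(F)$ be its lexicographically first vertex. Let $\mathcal T(R)$ be the set of tuples
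$$\sigma=(b_0,\ldots,b_n),\qquad b_i=b(F_i),$$
where $F_0\subset\cdots\subset F_n$ is a chain of faces with $\dim F_i=i$ and $b_i\notin F_{i-1}$ for $i\gr1$. Every face $F$ of positive dimension is the union of the pyramids with apex $b(F)$ over those of its facets that miss $b(F)$. Hence the simplices $\conv\sigma$ cover $\Sigma$. Each vertex occurs as $b_0$ for at most $2^nn!$ tuples.

Let $S(\sigma)$ be the set of $x\in R$ for which $x^*$ contains some $b_i$; it has at most $n(n+1)$ elements. For a tuple $\sigma$ of vertices, we claim that
\begin{equation}\label{eq:locality}
\sigma\in\mathcal T(R)\quad\Longleftrightarrow\quad\sigma\in\mathcal T(S(\sigma))\ \text{ and }\ R\cap D_\sigma=\varnothing.
\end{equation}
If $\sigma\in\mathcal T(R)$, then $\sigma$ lies in one cell, so $R\cap D_\sigma=\varnothing$. Deleting the hyperplanes of $R\setminus S(\sigma)$ enlarges each $F_i$ without changing it near $b_i$. A local lexicographic minimum of a convex set is a global one, so $\sigma\in\mathcal T(S(\sigma))$. Conversely, under the conditions on the right, each hyperplane of $R\setminus S(\sigma)$ has $\sigma$ strictly on one side. Inserting these hyperplanes shrinks each $F_i$ to a face of the same dimension that still contains $b_0,\ldots,b_i$. This proves \eqref{eq:locality}.

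Let $\Pi_\lambda$ be a Poisson process with intensity measure $\lambda\mu$. By \eqref{eq:locality} and the multivariate Mecke formula \cite[Theorem~4.4]{LP}, for $g\gr0$,
$$\E\sum_{\sigma\in\mathcal T(\Pi_\lambda)}g(\sigma)=\sum_{r=0}^{n(n+1)}\frac{\lambda^r}{r!}\int\sum_{\substack{\sigma\in\mathcal T(S)\\ S(\sigma)=S}}g(\sigma)e^{-\lambda\mu(D_\sigma)}\,d\mu^r(S).$$
Comparing this identity term by term for $\lambda=4/t$ and $\lambda=2/t$, we find
\begin{equation}\label{eq:decay}
\E\sum_{\sigma\in\mathcal T(\Pi_{4/t})}\omega(b_0)e^{2\mu(D_\sigma)/t}\ls2^{n(n+1)}\,\E\sum_{\sigma\in\mathcal T(\Pi_{2/t})}\omega(b_0).
\end{equation}
Now let $Y$ consist of $n+1$ further independent points with law $\mu$. The vertices correspond to the $n$-subsets of $Y\cup\Pi_{2/t}$, each with its two half-spaces. After averaging over $Y$, the right side of \eqref{eq:decay} is therefore at most
$$C_n\,\E\binom{n+1+|\Pi_{2/t}|}{n}\int\omega\,d\Gamma\ls C_nV(\omega).$$
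Thus there is a finite family $\mathcal T$ of tuples whose positive hulls cover $\R^{n+1}$ and for which
\begin{equation}\label{eq:good-triangulation}
\sum_{\sigma\in\mathcal T}\omega(b_0)e^{2\mu(D_\sigma)/t}\ls C_nV(\omega).
\end{equation}

By \eqref{eq:cone}, the brackets $(B_\sigma,A_\sigma)$, $\sigma\in\mathcal T$, enclose all half-spaces. Keep those with $\mu(D_\sigma)\ls\delta_nt$. For each of the others, apply Lemma~\ref{lem:crude} to $\mu(\cdot\mid D_\sigma)$ with $\theta=\delta_nt/\mu(D_\sigma)$, and replace $(B_\sigma,A_\sigma)$ by the pairs $(B_\sigma\cup B',A_\sigma\cap A')$, where $(B',A')$ runs over the resulting cover. Discard the pairs that enclose no half-space. We obtain a bracket cover of width $\delta_nt$, in which $\sigma$ accounts for at most
$$C_n\bigl(1+\mu(D_\sigma)/t\bigr)^p\ls C_ne^{\mu(D_\sigma)/t}$$
members. A half-space enclosed by one of them is within distance $\mu(D_\sigma)$ of $b_0$, so its weight is at most $\omega(b_0)e^{\mu(D_\sigma)/t}$. The assertion follows from \eqref{eq:good-triangulation}.
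\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:facets}$]
Take $t=1/N$ and $\omega(H)=e^{-N\mu(H)}$, which is $t$-regular. By maximality, $\mathcal P$ satisfies the hypothesis of Theorem~\ref{th:weighted}(i). A bracket of width $\delta_n/N$ encloses at most one member of $\mathcal P$, and if it encloses $H$ then $\omega(H)\ls e^{-N\mu(B_i)}\ls e\,\omega(H)$. Hence Theorem~\ref{th:weighted} gives
$$c_nV(\omega)\ls\sum_{H\in\mathcal P}e^{-N\mu(H)}\ls\inf\sum_ie^{-N\mu(B_i)}\ls C_nV(\omega).$$
For $0\ls y\ls1$ we have
$$(1-y)^{N-n}\ls e^ne^{-Ny},\qquad e^{-Ny}\ls e(1-y)^{N-n}+e^{-\sqrt N}.$$
The second inequality uses $\log(1-y)\gr-y-y^2$ for $y\ls N^{-1/2}\ls3^{-1/2}$. Since $N^ne^{-\sqrt N}\ls C_n$ and $f_{n-1}(P_N)\gr1$, formula \eqref{eq:facet-formula} shows that $\E f_{n-1}(P_N)\approx_nV(\omega)$. Lemma~\ref{lem:seidel} extends this to all $k\gr m-1$.
\end{proof}

\begin{remark}\rm
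If $\mu$ is carried by the sphere $S^{n-1}$, the facets of $P_N$ correspond to the empty spherical caps through $n$ sample points. Thus Theorem~\ref{th:facets} also gives the order of the expected size of the spherical Delaunay complex, for every distribution on $S^{n-1}$ that vanishes on its $(n-2)$-dimensional subspheres.
\end{remark}

\section{Wet-part estimates for faces of all dimensions}\label{sec:faces}

The two bounds of Theorem~\ref{th:faces} rest on two lemmas. The first is a form of an inequality of Hayakawa, Lyons and Oberhauser~\cite{HLO}; we include a short proof.

\begin{lemma}\label{lem:origin}
Let $\nu$ be a hyperplane-null probability measure on $\R^d$, $d\gr1$, such that every closed half-space containing $0$ has measure at least $q$. The probability $\pi_M$ that $0$ is outside the convex hull of $M\gr1$ independent points with law $\nu$ satisfies
$$\pi_M\ls C_d(1+Mq)^de^{-Mq}.$$
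\end{lemma}

\begin{proof}
Suppose that $0$ is outside the hull, and let $z$ be the point of the hull nearest to $0$. The hyperplane $\{y:\langle y,z\rangle=|z|^2\}$ contains at most $d$ sample points, and $z$ lies in the relative interior of the hull of exactly one subset of them. A subset of size $r\ls d$ plays this role if and only if the nearest point $z$ of its own hull is non-zero and relatively interior, and the other sample points avoid $\{y:\langle y,z\rangle<|z|^2\}$. The latter half-space has measure at least $q$. Hence, for $M\gr d$,
$$\pi_M=\sum_{r=1}^d\binom Mr\int_{[q,1]}(1-u)^{M-r}\,d\beta_r(u),$$
with measures $\beta_r$ that do not depend on $M$.

We may assume that $q>0$. Put $M_0=d+\lfloor1/q\rfloor$, so that $1\ls M_0q\ls d+1$. For $M\ls M_0$ the assertion is trivial. For $M>M_0$, a term-by-term comparison gives
$$\pi_M\ls(eM/M_0)^d(1-q)^{M-M_0}\pi_{M_0}\ls(eMq)^de^{d+1}e^{-Mq}.\qedhere$$
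\end{proof}

A \emph{$j$-set} of a finite set $X$ is a $j$-element set of the form $X\cap H$, where $H$ is a half-space. The next lemma uses the random sampling argument of Clarkson~\cite{Clarkson93}.

\begin{lemma}\label{lem:jsets}
Let $X\subset\R^n$ be in general position, with $|X|>n$, and let $1\ls j\ls n$. To each $j$-set $S$ one can assign a subset $T\subseteq S$, possibly empty, such that some affine function vanishes on $T$ and is negative on $X\setminus S$, and such that no $T$ is used more than $4^n$ times.
\end{lemma}

\begin{proof}
Let $\xi_S$ be the vector of least Euclidean norm with $\xi_S\gr0$ on $S$ and $\xi_S\ls-1$ on $X\setminus S$. Put
$$T=\{x\in S:\xi_S(x)=0\},\qquad B_S=\{x\in X\setminus S:\xi_S(x)=-1\}.$$
The function $\xi_S$ is not constant, so $|B_S|\ls n$. Constraints that are not tight can be removed from a convex minimization problem. Thus, whenever $B_S\subseteq R\subseteq X\setminus S$, the vector $\xi_S$ is the unique vector of least norm that vanishes on $T$ and is at most $-1$ on $R$.

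Fix $T$, and let $R$ be a uniformly random subset of $X\setminus T$. Since $\xi_S$ determines $S$, the events $\{B_S\subseteq R\subseteq X\setminus S\}$ are disjoint for the different sets $S$ to which $T$ is assigned. Each has probability at least $2^{-n-j}\gr4^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:faces}$]
Write $j=k+1$. For the upper bound, fix an affinely independent tuple $x=(x_1,\ldots,x_j)$ and an affine surjection $L:\R^n\to\R^{n-k}$ whose zero set is the affine hull of $x$. The image of $\mu$ under $L$ satisfies the hypotheses of Lemma~\ref{lem:origin} with $q=q_j(x)$. If $x$ spans a face of the hull of $x$ and $N-j$ further random points, then $0$ is almost surely outside the hull of the images of those points. Therefore
$$\E f_k(P_N)\ls C_nN^j\int(1+Nq_j)^{n-k}e^{-Nq_j}\,d\mu^j.$$
Splitting the integral according to $l-1\ls Nq_j\ls l$ gives the upper bound in \eqref{eq:faces}.

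For the lower bound, fix $l\gr1$. If $l>\sqrt N$ there is nothing to prove, since $N^je^{-l}\ls C_n$ and $f_k(P_N)\gr1$. Assume that $l\ls\sqrt N$, and set
$$t=l/N,\qquad M=N+n+\lfloor N/l\rfloor\ls3N.$$
Let $X$ be a sample of $M$ points. A tuple in $W_j(t)$ is a $j$-set whenever the other points avoid a fixed half-space of measure at most $t$ containing it. As $Mt\ls l+n+1$ and $Mt^2\ls3$, the expected number of $j$-sets of $X$ is at least
\begin{equation}\label{eq:jsets}
\binom Mj(1-t)^Mw_j(t)\gr c_nN^je^{-l}w_j(l/N).
\end{equation}

We pass from $j$-sets to faces by the method of Clarkson and Shor~\cite{CS}. Let $\mathcal S$ be the family of non-empty sets $T$ supplied by Lemma~\ref{lem:jsets}. The number of $j$-sets is at most $4^n(1+|\mathcal S|)$. For each $T\in\mathcal S$ fix one $j$-set $S$ to which it is assigned. Let $X'$ be a uniformly random $N$-subset of $X$, so that $\conv X'$ is distributed as $P_N$. If $X'\cap S=T$, then $T$ is the vertex set of a face of $\conv X'$ of dimension at most $k$. With $i=|T|\gr1$, and with falling factorials, this event has probability
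$$\frac{(N)_i\,(M-N)_{j-i}}{(M)_j}\gr c_nl^{-(j-i)}\gr c_nl^{-k}.$$
Hence, by Lemma~\ref{lem:seidel},
$$1+\E|\mathcal S|\ls C_nl^k\sum_{i=0}^k\E f_i(P_N)\ls C_nl^k\,\E f_k(P_N).$$
Together with \eqref{eq:jsets}, this proves the lower bound.

If $w_j$ is doubling with constant $D$, then $w_j(l/N)\ls Dl^{\log_2D}w_j(1/N)$, and both sides of \eqref{eq:faces} are comparable to $w_j(1/N)$. Conversely, suppose that $\E f_k(P_N)\ls CN^jw_j(1/N)$ for all $N\gr n+1$. The term $l=3$ in \eqref{eq:faces} gives $w_j(3/N)\ls C'w_j(1/N)$. For $t\ls1/(n+1)$ take $N=\lceil1/t\rceil$. Then $1/N\ls t$ and $2t\ls3/N$, so $w_j(2t)\ls C'w_j(t)$. For larger $t$ we have $w_j(t)\gr(n+1)^{-j}$ by \eqref{eq:monotone}.
\end{proof}

\begin{corollary}\label{cor:polylog}
Let $\Psi_k(N)=N^{k+1}\max_{l\in\mathbb N}e^{-l}w_{k+1}(l/N)$. For $0\ls k\ls n-1$ and $N\gr n+1$,
$$c_n(\log N)^{-k}\Psi_k(N)\ls\E f_k(P_N)\ls C_n(\log N)^{n-k+1}\Psi_k(N).$$
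\end{corollary}

\begin{proof}
By \eqref{eq:monotone} we have $\Psi_k(N)\gr1/e$, so the maximum is attained at some $l\ls1+n\log N$. In the upper bound of \eqref{eq:faces}, the terms with $l>2n\log N$ contribute at most $C_n$ to $\E f_k(P_N)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:most}$]
The function $u=w_1w_2\cdots w_n$ is non-decreasing and equals $1$ on $[1,\infty)$. By \eqref{eq:monotone}, $u(t)\gr t^a$ for $t\ls1$, where $a=n(n+1)/2$. Hence the numbers $d_i=\log\bigl(u(2^{1-i})/u(2^{-i})\bigr)$ are non-negative and satisfy $d_1+\cdots+d_I\ls aI$ for all $I$.

Set $L=2a/\varepsilon$. Call $i\gr1$ irregular if $d_{i-h+1}+\cdots+d_i>Lh$ for some $1\ls h\ls i$. Take the largest irregular $i\ls I$ and a corresponding interval $\{i-h+1,\ldots,i\}$, and repeat with the indices below that interval. The resulting intervals are disjoint and contain all irregular $i\ls I$. So there are at most $aI/L$ such indices.

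Let $Z$ be the set of integers in the blocks $(2^{i-1},2^i]$ with $i$ irregular. The sum of $1/N$ over a block is at most $1$. Taking $I=\lceil\log_2T\rceil\ls2\log_2T$, and using the sharper bound $\log2$ for the sum over each block, we get
$$\sum_{N\in Z,\ N\ls T}\frac1N\ls\frac{aI\log2}{L}\ls\varepsilon\log T.$$

Now let $2^{i-1}<N\ls2^i$, where $i$ is not irregular. Then $u(2^{h-i})\ls e^{Lh}u(2^{-i})$ for all integers $h\gr0$. Choosing $h=1+\lceil\log_2l\rceil$, we obtain, for $1\ls j\ls n$ and $l\gr1$,
$$\frac{w_j(l/N)}{w_j(1/N)}\ls\frac{u(l/N)}{u(1/N)}\ls e^{2L}l^{2L}.$$
The estimate for $\E f_k(P_N)$ follows from \eqref{eq:faces}. Finally, $\E(1-\mu(P_N))=\int\mathbb P(x\notin P_N)\,d\mu(x)$. This is at least $(1-1/N)^Nw(1/N)\gr w(1/N)/4$. By Lemma~\ref{lem:origin} it is at most $C_n\sum_ll^ne^{-l}w(l/N)\ls C_{n,\varepsilon}w(1/N)$.
\end{proof}

\begin{remark}\label{rem:density}\rm
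The complement of $Z$ has upper natural density at least $1-\varepsilon$, because upper natural density dominates lower logarithmic density. No positive bound holds for the lower natural density. Indeed, the planar hyperplane-null measure constructed in~\cite{BFGHR} has levels $t_i\downarrow0$ such that $w=s_i$ on $[t_i,t_{i-1})$ and $s_i/s_{i+1}\to\infty$. Fix $C,K>1$. For large $i$ and all integers $N\in(1/t_i,K/t_i]$,
$$\E\bigl(1-\mu(P_N)\bigr)\gr(1-t_i)^Ns_i\gr e^{-2K}s_i>Cs_{i+1}\gr Cw(1/N).$$
Since $K$ is arbitrary, the set of $N$ with $\E(1-\mu(P_N))\ls Cw(1/N)$ has lower natural density zero, for every $C$.
\end{remark}

\medskip

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 52A22, 60D05; Secondary 52B05, 52C17, 52C45.

\smallskip

\noindent\textbf{Keywords.} Random polytopes, economic cap coverings, wet parts, face numbers, packing numbers, bracketing numbers, strong shattering.

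\end{document}
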